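\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\eps}{\varepsilon}
\newcommand{\Db}{\mathcal D^b}
\newcommand{\Pdg}{\mathcal P_{\mathrm{dg}}}
\newcommand{\coh}{\mathrm H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
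\DeclareMathOperator{\wt}{wt}

\title{A Short Computation of the Minimal Model of Acyclic Ginzburg Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hermes' description of the minimal model of the
Ginzburg algebra of an acyclic quiver. Outside Dynkin type it is the
preprojective algebra. In Dynkin type it is a twisted polynomial algebra over
the preprojective algebra, with higher compositions equivariant for the
polynomial variable. The homology is read off from one exact sequence and one
lemma of linear algebra, without coverings or Auslander--Reiten theory. One
clause of the original statement, the vanishing of $\mu_n$ for $n\geq4$, is
false for every Dynkin quiver with at least three vertices. We prove this, and
show instead that $\mu_n$ vanishes above the Coxeter number. This bound is
optimal in type $A$.
\end{abstract}

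\maketitle

\section*{Introduction}

The differential graded algebras introduced by Ginzburg \cite{Ginzburg} are a
basic source of Calabi--Yau categories in representation theory and symplectic
geometry. They have very simple presentations, but their homology, and the
$A_\infty$-structure which it inherits, are not apparent from the generators.
For acyclic quivers Hermes \cite{Hermes} described both in terms of the
preprojective algebra. His proof develops a dg covering theory, transfers an
$A_\infty$-structure to a pseudo-skeleton of an orbit category of $\Db(Q)$, and
compares two coverings with $\Db(Q)$ through Happel's theorem.

There are other routes to the homology. The quickest we know identifies the
Ginzburg algebra with a Calabi--Yau completion, following Keller
\cite{KellerCY}, and then quotes the description of the objects
$\tau^{-n}\kk Q$ from Auslander--Reiten theory. For trees, the Koszul duality of
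Etg\"u and Lekili \cite{EL} reduces the question to the Koszul and almost Koszul
properties of preprojective algebras. For these properties see Brenner, Butler
and King \cite{BBK}, Hubery \cite{Hubery}, and the elementary treatment of the
non-Dynkin case by Etingof and Eu \cite{EE}.

In this paper we compute directly with paths, and treat the two types together.
The computation of the homology assumes nothing about representations of quivers
or about preprojective algebras. Its only outside input is the largest
eigenvalue of a graph. The statements about higher compositions then come from
comparing path lengths.

\subsection{Results}
Let $\kk$ be a field and $Q$ a finite acyclic quiver. We take $Q$ connected,
since the algebras below are products over the components. Paths are composed
from left to right. The double $\overline Q$ has an additional arrow
$\alpha^*:j\to i$ for every $\alpha:i\to j$ in $Q$. Put $\alpha^{**}=\alpha$,
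$\eps(\alpha)=1$ and $\eps(\alpha^*)=-1$. Sums over $a$ run over all arrows of
$\overline Q$.

\begin{definition*}
The \emph{Ginzburg algebra} $\Gamma$ is the path algebra of $\overline Q$ with a
loop $t_i$ added at each vertex. The generators $\alpha,\alpha^*,t_i$ have
(\emph{weight}, \emph{degree}) equal to $(0,0),(1,0),(1,1)$, and
\[
da=0,\qquad dt_i=e_i\rho e_i,\qquad\text{where }\rho=\sum_a\eps(a)aa^*.
\]
We write $H=H_*\Gamma$. Its degree zero part $\Lambda=\kk\overline Q/(\rho)$ is
the \emph{preprojective algebra}.
\end{definition*}

\begin{thmA}
If $Q$ is not Dynkin, the projection $\Gamma\to\Lambda$ is a quasi-isomorphism.
In particular $\Gamma$ is formal.
\end{thmA}

For an automorphism $\nu$ of $\Lambda$, let
$\Lambda^\nu[u]=\bigoplus_{m\geq0}\Lambda u^m$ be the algebra with $ux=\nu(x)u$
for $x\in\Lambda$, and put $u_i=ue_i$. As in \cite{Hermes}, minimal models
respect the vertices and the weight; see Section \ref{sec:models}.

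\begin{thmB}
Let $Q$ be Dynkin with Coxeter number $h$. Then $H\cong\Lambda^\nu[u]$, where
$\nu$ is the Nakayama automorphism of $\Lambda$ and $u$ has degree $1$.
Moreover:
\begin{enumerate}
\item if $\operatorname{char}\kk\neq2$, there is a minimal model all of whose
compositions $\mu_n$ are $u$-equivariant;
\item if $Q\neq A_1$, every minimal model is generated by $\Lambda$ under
$\mu_2$ and $\mu_3$;
\item in every minimal model, $\mu_n=0$ for $n>h$.
\end{enumerate}
\end{thmB}

Let $\Pdg(Q)$ be the dg category of bounded complexes of projective right
$\kk Q$-modules, let $P_i=e_i\kk Q$, and let $\tau$ be the Auslander--Reiten
translate of $\Db(Q)$.

\begin{thmC}
For the standard lift of $\tau^{-1}$ to $\Pdg(Q)$ there is a bigraded
isomorphism of dg algebras
\[
\Gamma\cong\bigoplus_{n\geq0}\Pdg(Q)(\kk Q,\tau^{-n}\kk Q).
\]
Thus $H$ is isomorphic to the homology $U_Q$ of the right-hand side. If $Q$ is
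Dynkin, the weight $N(i)$ of $u_i$ satisfies
$\tau^{-N(i)}P_{\nu(i)}\cong P_i[1]$, and the bigraded isomorphism
$\Lambda^\nu[u]\cong U_Q$ takes $u_i$ to the shift map $s_i:P_i\to P_i[1]$.
\end{thmC}

These are Theorems A, B and C of \cite{Hermes}, where $\kk$ is algebraically
closed of characteristic zero, with two corrections to Theorem B. The first is
minor: for $Q=A_1$ one has $\Gamma=\kk[t]$ and $\Lambda=\kk$, so this quiver must
be excluded from (2). The second is substantial. In place of (3), it is asserted
in \cite{Hermes} that $\mu_n=0$ for $n\neq2,3$. Part (3) gives this for $A_1$
and $A_2$. For all other Dynkin quivers it is false.

\begin{thmD}
If $Q$ is Dynkin and its graph contains $A_r$ with $r\geq2$, then
$\mu_{r+1}\neq0$ in every minimal model. In particular $\mu_4\neq0$ whenever $Q$
has at least three vertices, and the bound in Theorem B(3) is attained in
type $A$.
\end{thmD}

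\begin{remark*}
In \cite{Hermes} the vanishing is deduced from an auxiliary theorem on $\Db(Q)$,
which we do not use. The degree count in its proof overlooks the degree zero
morphisms from a module to a shifted module. Our counterexample is built from
such morphisms. It is the polygon familiar from the Fukaya category of a marked
disc \cite[(3.21)]{HKK}.
\end{remark*}

Several other ingredients have antecedents. The exact sequence \eqref{eq:ses} is
used, on a covering and together with the Five Lemma, in \cite{Hermes}, where it
is attributed to Igusa and Todorov. Lemma \ref{lem:socle} is a stripped-down form
of the reflection functor argument of Bernstein, Gelfand and Ponomarev
\cite{BGP}. The recursion in Lemma \ref{lem:count} is the usual one for the
Hilbert series of $\Lambda$ \cite{EE,Hubery}, and positive vertex weights also
enter Tomonaga's Dynkin criterion \cite{Tomonaga}. That $\Lambda$ is Frobenius in
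Dynkin type is known \cite{BBK,Grant}. The first part of Theorem C is Keller's
computation \cite[Section 6]{KellerCY}, repeated here in the case we need. The
mapping cone in Lemma \ref{lem:hochschild} follows the treatment of twisted
Laurent polynomial algebras by Muro \cite{Muro} and Jasso--Muro \cite{JM}.

\subsection{Outline of the paper}
Section \ref{sec:prelim} fixes conventions. Section \ref{sec:acyclic} contains
the key lemma, Theorem A and the first part of Theorem C. In Section
\ref{sec:dynkin} we prove Theorem B and finish Theorem C. Theorem D is proved in
Section \ref{sec:nonvanishing}, on which nothing else depends.

\section{Gradings and $A_\infty$-structures}\label{sec:prelim}

\subsection{Gradings}
Let $R=\bigoplus_i\kk e_i$, let $V$ be the span of the arrows of $\overline Q$,
and put $t=\sum_it_i$. Unadorned tensor products are over the semisimple algebra
$R$. Signs are governed by the degree $|x|$ alone. (If the Leibniz rule is
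written with the total degree, replacing the product $xy$ by
$(-1)^{\wt(x)|y|}xy$ converts it to our convention.)

Give the arrows of $\overline Q$ \emph{length} $1$ and the loops $t_i$ length
$2$, so that $d$ preserves length. Subscripts on $\Gamma$ and $\Lambda$ denote
length, with $\Gamma_{-1}=0$, while subscripts on $H$ denote degree. If $Q$ is a
tree, the length of a path minus twice its weight depends only on its endpoints.
In that case an $R$-bimodule map $H^{\otimes n}\to H$ or
$H^{\otimes n}\to\Gamma$ preserves weight if and only if it preserves length.

\subsection{Minimal models}\label{sec:models}
A \emph{cochain} is a weight-preserving $R$-bimodule map $H^{\otimes p}\to H$ of
some degree $m$. Cochains carry the Hochschild differential $b$. A \emph{minimal
model} of $\Gamma$ is an $A_\infty$-structure on $H$, given by cochains
$(\mu_n)_{n\geq2}$ of degrees $n-2$ with $\mu_2$ the product, together with an
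$A_\infty$-morphism $(f_n):H\to\Gamma$ such that $f_1$ induces the identity of
$H$. The $f_n$ are again weight-preserving $R$-bimodule maps. Minimal models
exist and are unique up to isomorphism, by Kadeishvili's theorem
\cite{Kadeishvili} applied in the semisimple category of weight-graded
$R$-bimodules.

We use the signs of \cite{KellerAinf}. For $x,y,z\in\Lambda$ the morphism
identities read
\begin{align}
df_2(x,y)&=f_1(xy)-f_1(x)f_1(y),\label{eq:f2}\\
f_1\mu_3(x,y,z)&=df_3(x,y,z)+f_1(x)f_2(y,z)-f_2(x,y)f_1(z)\label{eq:f3}\\
&\qquad-f_2(xy,z)+f_2(x,yz).\notag
\end{align}
We also need two standard facts, valid for $n\geq3$; see
\cite[Appendix B.4]{LH} and \cite[(1c)]{Seidel}.
\begin{enumerate}
\item[(F1)] The cochain $b\mu_n$ is a signed sum of composites
$\mu_i\circ(id^{\otimes p}\otimes\mu_j\otimes id^{\otimes q})$ with
$3\leq i,j<n$.
\item[(F2)] For any cochain $\phi:H^{\otimes(n-1)}\to H$ of degree $n-2$ there
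is a minimal model with $\mu'_j=\mu_j$ for $j<n$ and $\mu_n'=\mu_n+b\phi$.
\end{enumerate}
The first is the $A_\infty$-relation with $n+1$ inputs. The second comes from
transporting the structure along the map with components $id$ and $\pm\phi$.

\section{Acyclic Ginzburg algebras}\label{sec:acyclic}

\subsection{The last letter of a path}
A nontrivial path ends either in an arrow of $\overline Q$ or in a loop. Define
$\partial(xa)=0$ and $\partial(xt)=x$. This map commutes with $d$ and lowers the
degree by one. For $l\geq0$ we obtain an exact sequence of complexes of
$R$-bimodules
\begin{equation}\label{eq:ses}
0\to\Gamma_l\otimes V\to\Gamma_{l+1}\xrightarrow{\ \partial\ }\Gamma_{l-1}\to0.
\end{equation}
Since $dt=\rho$, its connecting map is, up to sign,
$\delta(x)=\sum_a\eps(a)\,xa\otimes a^*$. The long exact sequence
\begin{equation}\label{eq:les}
\cdots\to H_m\Gamma_l\otimes V\to H_m\Gamma_{l+1}\xrightarrow{\partial}
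H_{m-1}\Gamma_{l-1}\xrightarrow{\delta}H_{m-1}\Gamma_l\otimes V\to\cdots
\end{equation}
ends with
\begin{equation}\label{eq:koszul}
\Lambda_{l-1}\xrightarrow{\ \delta\ }\Lambda_l\otimes V\to\Lambda_{l+1}\to0.
\end{equation}
Note that $\delta(x)=0$ if and only if $xa=0$ for all arrows $a$.

\subsection{The key lemma}
Fix a vertex $i$ and put $M=e_i\Lambda$, graded by length. Let $\ell$ be the
least length in which $M$ has a nonzero element killed by all arrows, with
$\ell=\infty$ if there is none. Thus $\delta$ is injective on $M_{l-1}$ for
$l\leq\ell$.

\begin{lemma}\label{lem:socle}
If $\ell<\infty$, then $\dim M_\ell=1$ and $M_{\ell+1}=0$.
\end{lemma}

\begin{proof}
Choose a line in some $M_\ell e_j$ which is killed by all arrows. Let $g_\ell$
be an $R$-linear projection of $M_\ell$ onto this line, and put $g_l=0$ for
$l>\ell$. Then
\begin{equation}\label{eq:endo}
g_l(x)a=g_{l+1}(xa)\qquad\text{for all $x\in M_l$ and all arrows $a$}
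\end{equation}
holds for $l\geq\ell$. We extend $g$ downwards. Suppose \eqref{eq:endo} holds
for some $l$ with $1\leq l\leq\ell$. Then $g_l\otimes id$ preserves the kernel
of $M_l\otimes V\to M_{l+1}$, and $\delta$ identifies this kernel with
$M_{l-1}$. So there is an $R$-linear endomorphism $g_{l-1}$ of $M_{l-1}$ with
$\delta g_{l-1}=(g_l\otimes id)\delta$. Comparing coefficients of $a^*$ gives
\eqref{eq:endo} for $l-1$.

The result is a graded endomorphism $g$ of the $\Lambda$-module $M$. It is a
scalar, because $M$ is generated by $M_0=\kk e_i$. A projection of rank one is a
scalar only on a line. Hence $M_\ell$ is the chosen line, and
$M_{\ell+1}=M_\ell V=0$.
\end{proof}

We recall a classical fact \cite[Section 1.4]{GHJ}. The adjacency matrix of a
finite connected graph has an eigenvector $(v_j)$ with positive entries. Its
eigenvalue $\lambda$ equals $2\cos(\pi/h)$ if the graph is Dynkin with Coxeter
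number $h$, and $\lambda\geq2$ otherwise.

\begin{lemma}\label{lem:count}
For every vertex $i$ we have $\ell=h-2$ if $Q$ is Dynkin, and $\ell=\infty$
otherwise.
\end{lemma}

\begin{proof}
For a right $R$-module $X$ put $\|X\|=\sum_jv_j\dim Xe_j$, so that
$\|X\otimes V\|=\lambda\|X\|$. Define
\[
c_{-1}=0,\qquad c_0=1,\qquad c_{l+1}=\lambda c_l-c_{l-1}.
\]
By \eqref{eq:koszul}, $\|M_l\|=v_ic_l$ for $l\leq\ell+1$. The definition of
$\ell$ gives $M_l\neq0$ for $0\leq l\leq\ell$. With Lemma \ref{lem:socle}, this
shows that $\ell+1$ is the least $l\geq0$ with $c_l=0$, and is infinite if there
is none. If $\lambda\geq2$, the sequence $c_l$ is increasing. If
$\lambda=2\cos(\pi/h)$, then $c_l=\sin((l+1)\pi/h)/\sin(\pi/h)$, which first
vanishes at $l=h-1$.
\end{proof}

\begin{proposition}\label{prop:low}
For $l\leq\ell+1$ the homology of $\Gamma_l$ is concentrated in degree $0$.
\end{proposition}

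\begin{proof}
This is clear for $\Gamma_{-1}$ and $\Gamma_0$. If it holds for $\Gamma_{l-1}$
and $\Gamma_l$, then \eqref{eq:les} shows that the only possible higher homology
of $\Gamma_{l+1}$ is $H_1\Gamma_{l+1}\cong\ker(\delta|_{\Lambda_{l-1}})$. This
kernel is zero for $l\leq\ell$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Apply Proposition \ref{prop:low} with $\ell=\infty$.
\end{proof}

\subsection{The derived translation algebra}
Put $A=\kk Q$ and $DA=\Hom_\kk(A,\kk)$. The functor $\tau[1]$ is the derived
Nakayama functor $-\otimes^L_ADA$, so $\tau^{-1}$ is the derived tensor product
with $\RHom_A(DA,A)[1]$. The standard lift of $\tau^{-1}$ is obtained by
computing this complex with the bimodule resolution
\[
P=\Bigl(\bigoplus_{\alpha:i\to j}Ae_i\otimes_\kk e_jA\to
\bigoplus_iAe_i\otimes_\kk e_iA\Bigr),\qquad
e_i\otimes e_j\mapsto\alpha\otimes e_j-e_i\otimes\alpha,
\]
of $A$. It is thus $-\otimes_A\Theta$, where
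\[
\Theta=\Hom_A(DA\otimes_AP,A)[1]=\Hom_{A\text{-}A}(P,A\otimes_\kk A)[1].
\]
The product in Theorem C is $x\cdot y=\tau^{-n}(x)\circ y$ for $y$ of weight
$n$. Let $\Gamma^{(n)}$ denote the weight $n$ part of $\Gamma$.

\begin{proof}[Proof of the first part of Theorem C]
Dualizing $P$ turns the summand indexed by $i$ into $At_iA$ and the summand
indexed by $\alpha$ into $A\alpha^*A$. Up to an overall sign, the dual
differential sends $t_i$ to
$\sum_{\alpha:i\to j}\alpha\alpha^*-\sum_{\alpha:j\to i}\alpha^*\alpha$. Hence
$\Theta\cong\Gamma^{(1)}$. Cutting paths between their letters of weight one
gives
\[
\Gamma^{(n)}\cong\Theta^{\otimes_An}=\tau^{-n}A=\Pdg(Q)(A,\tau^{-n}A).
\]
Since $\tau^{-n}(x)\circ y$ sends $1$ to $x(1)\otimes y(1)$, the product
corresponds to concatenation.
\end{proof}

\section{The Dynkin case}\label{sec:dynkin}

From now on $Q$ is Dynkin. In particular it is a tree, so cochains and the maps
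$f_n$ preserve length.

\subsection{The twisted polynomial algebra}
Extend $a\mapsto a^*$ to $\Gamma$ by $e_i^*=e_i$, $t_i^*=t_i$ and
$(xy)^*=(-1)^{|x||y|}y^*x^*$. This involution commutes with $d$, because
$\rho^*=\rho$.

By Lemmas \ref{lem:socle} and \ref{lem:count}, $\Lambda$ vanishes above length
$h-2$, and each $e_i\Lambda_{h-2}$ is a line. This line lies in
$\Lambda e_{\nu(i)}$ for a unique vertex $\nu(i)$, and applying $*$ shows that
$\nu^2(i)=i$. So $\Lambda_{h-2}$ has a basis of elements
$\omega_i\in e_{\nu(i)}\Lambda e_i$, one for each vertex.

By Proposition \ref{prop:low}, $\Gamma_{h-1}$ is acyclic and
$H_*\Gamma_{h-2}=\Lambda_{h-2}$. Hence \eqref{eq:les} shows that $H_*\Gamma_h$
lies in degree $1$ and is mapped isomorphically onto $\Lambda_{h-2}$ by
$\partial$. Define $u_i\in e_{\nu(i)}(H_1\Gamma_h)e_i$ and $u$ by
\[
\partial u_i=\omega_i,\qquad u=\sum_iu_i,
\]
and let $\tilde u\in\Gamma_h$ be a cycle of degree $1$ representing $u$.

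\begin{proposition}\label{prop:polynomial}
There is a length-preserving automorphism $\nu$ of $\Lambda$, with
$\nu(e_i)=e_{\nu(i)}$, such that $H=\Lambda^\nu[u]$. In particular,
\begin{equation}\label{eq:range}
H_m\text{ is concentrated in lengths from }mh\text{ to }mh+h-2.
\end{equation}
\end{proposition}

\begin{proof}
Left multiplication by $\tilde u$ anticommutes with $d$, and maps the sequence
\eqref{eq:ses} for $l$ to the sequence for $l+h$. The induced map
$H_*\Gamma_l\to H_{*+1}\Gamma_{l+h}$ is bijective for $l=-1$ and $l=0$, as we
have just seen. By the Five Lemma it is bijective for all $l\geq-1$. Together
with Proposition \ref{prop:low}, this says that $x\mapsto u^mx$ is a bijection
$\Lambda\to H_m$ for every $m\geq0$.

Each $u_i^*$ is a nonzero multiple of $u_{\nu(i)}$, so $u^*=cu$ for a unit $c$
of $R$. Applying $*$, we see that $x\mapsto xu$ is also a bijection
$\Lambda\to H_1$. The equation $ux=\nu(x)u$ therefore defines the required
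automorphism.
\end{proof}

\subsection{The Nakayama automorphism}
We now identify $\nu$ and $u$ in familiar terms. Let $\tr:\Lambda\to\kk$ send
each $\omega_i$ to $1$ and vanish in lengths below $h-2$.

\begin{lemma}\label{lem:nakayama}
The form $(w,z)\mapsto\tr(wz)$ is nondegenerate, and $\tr(wz)=\tr(\nu(z)w)$.
That is, $\Lambda$ is Frobenius with Nakayama automorphism $\nu$.
\end{lemma}

\begin{proof}
Write $\tilde u=\sum_kx_kt_{i_k}y_k$ as a combination of paths. For all
$z\in\Lambda$ we claim that in $\Lambda\otimes_\kk\Lambda$
\[
\sum x_kz\otimes y_k=\sum x_k\otimes zy_k,\qquad
\sum\nu(z)x_k\otimes y_k=\sum x_k\otimes y_kz.
\]
The first identity is clear for $z\in R$, so it suffices to treat an arrow
$z=a$. Consider the derivation $\kk\overline Q\to\Lambda\otimes_\kk\Lambda$
sending a path $p$ to $\sum_{p=p'a^*p''}p'\otimes p''$. Applied to
$d\tilde u=\sum x_k\rho y_k=0$, it gives the identity. For the second, note that
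$xt_iy\mapsto xe_i\otimes e_iy$ kills boundaries. It therefore defines a
bimodule map $H_1\to\Lambda\otimes_\kk\Lambda$, which we apply to $\nu(z)u=uz$.

Since $\partial u=\sum\omega_i$, we have $\sum\tr(x_k)y_k=1$. By the two
identities, the map $\Hom_\kk(\Lambda,\kk)\to\Lambda$,
$\psi\mapsto\sum\psi(x_k)y_k$, sends both $w\mapsto\tr(wz)$ and
$w\mapsto\tr(\nu(z)w)$ to $z$. It is thus surjective, hence bijective, and both
assertions follow.
\end{proof}

\begin{proof}[End of the proof of Theorem C]
The weight of $u_i$ is $N(i)=\wt(\omega_i)+1$. Since $\ell=h-2$, every path that
is nonzero in $e_{\nu(i)}\Lambda$ can be prolonged to a nonzero multiple of
$\omega_i$, so its weight is less than $N(i)$. Hence the weight $N(i)$ part of
$e_{\nu(i)}H=e_{\nu(i)}\Lambda\oplus u_iH$ is $u_iA\cong P_i$. In other words,
left multiplication by $\tilde u$ is a quasi-isomorphism
\[
P_i[1]\to e_{\nu(i)}\Gamma^{(N(i))}=\tau^{-N(i)}P_{\nu(i)},
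\]
where we have chosen $\tilde ue_i\in e_{\nu(i)}\Gamma$. Under this
identification $u_i$ is the shift map $s_i$.
\end{proof}

\begin{remark}
Read in $U_Q$, the relation $\nu(x)u=ux$ says that $\nu(x)$ is a
$\tau$-translate of $x[1]$. So $\nu$ is induced by the Nakayama functor
$\tau[1]$, which is how it is defined in \cite{Hermes}. Rescaling the $\omega_i$
composes $\nu$ with conjugation by a unit of $R$. For a suitable scaling it is
the explicit involution of \cite[Definition 4.6 and Theorem 4.8]{BBK}. We will
not need that formula.
\end{remark}

\subsection{Generation and vanishing}
Fix any minimal model.

\begin{proof}[Proof of Theorem B(2)]
It suffices to show that
\[
u_i=-\sum_a\eps(a)\,\mu_3(\omega_i,a,a^*).
\]
We have $f_1(a)=a$, since $\Gamma_1=V$. The element $\sum\eps(a)f_2(a,a^*)$ has
degree $1$ and length $2$, so it lies in $Rt$. By \eqref{eq:f2} its differential
is $-\rho$. As $Q\neq A_1$, the differential is injective on $Rt$, so this
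element is $-t$. In $\Lambda$ we have $\omega_ia=0$ and $\rho=0$. Hence
\eqref{eq:f3} shows that $\sum\eps(a)\mu_3(\omega_i,a,a^*)$ is represented by
\[
-f_1(\omega_i)\,t-\sum_a\eps(a)f_2(\omega_i,a)\,a^*.
\]
Applying $\partial$ gives the class $-\omega_i$, as required.
\end{proof}

\begin{proof}[Proof of Theorem B(3)]
Suppose $\mu_n(x_1,\dots,x_n)\neq0$, where the $x_j$ are homogeneous with
degrees adding up to $m$. By \eqref{eq:range}, the output has length at least
$(m+n-2)h$, while the inputs have total length at most $mh+n(h-2)$. Thus
$(n-2)h\leq n(h-2)$, that is, $n\leq h$.
\end{proof}

\subsection{Equivariance}
Assume here that $\operatorname{char}\kk\neq2$.

\begin{definition}
A cochain $\phi$ of degree $m$ is \emph{$u$-equivariant} if
\begin{gather*}
\phi(ux_1,\dots,x_p)=(-1)^mu\,\phi(x_1,\dots,x_p),\qquad
\phi(x_1,\dots,x_pu)=\phi(x_1,\dots,x_p)\,u,\\
\phi(\dots,x_ju,x_{j+1},\dots)=\phi(\dots,x_j,ux_{j+1},\dots).
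\end{gather*}
\end{definition}

The sign is the Koszul sign for moving $u$ past $\phi$. The definition says that
$\phi$ is multilinear over the graded subalgebra $K=\bigoplus_jRu^j$ of $H$. In
particular, composites of equivariant cochains are equivariant.

For $S=R$ or $K$, let $B_S$ be the bar resolution of the bimodule $H$ relative
to $S$, with terms $H^{\otimes_S(p+2)}$. Fix $m\geq1$. For a bigraded
$H$-bimodule $X$, let $X^\vee$ be the space of length-preserving bimodule maps
$X\to H$ of degree $m$. Then $C_R=B_R^\vee$ is the complex of cochains of degree
$m$, and $C_K=B_K^\vee$ is its subcomplex of $u$-equivariant cochains.

\begin{lemma}\label{lem:hochschild}
If $h\geq3$, then $\coh^{m+2}(C_R/C_K)=0$.
\end{lemma}

\begin{proof}
We first replace $B_R$ by a smaller resolution. Let $L'\subset L\subset B_R$ be
the subcomplexes with terms $Hu\otimes\Lambda^{\otimes p}\otimes H$ and
$H\otimes\Lambda^{\otimes p}\otimes H$. All three complexes consist of
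projective bimodules. Let $\iota:L'\to L$ be the inclusion, and define another
chain map $\sigma:L'\to L$ by
\[
\sigma(xu\otimes y\otimes z)=x\otimes\nu^{\otimes p}(y)\otimes uz.
\]
Since $\sigma$ lowers the degree of the first factor, $\iota-\sigma$ is
injective and its image is complementary to $\Lambda^{\otimes(p+1)}\otimes H$.
The projection $L\to B_K$ kills this image. It is bijective on the complement,
because $H=\Lambda\otimes K$. So $B_K$ is the cokernel of $\iota-\sigma$, and
both $\Cone(\iota-\sigma)$ and $B_R$ are projective resolutions of the complex
$B_K$. They are therefore homotopy equivalent, compatibly up to homotopy with
the maps to $B_K$. Thus we may replace $C_R$ by $\Cone(\iota-\sigma)^\vee$.

Now $E=L^\vee$ is the length-preserving Hochschild complex of $\Lambda$ with
coefficients in $H_m$. The map $\iota^\vee$ is bijective, since left
multiplication by $u$ is a bijection $H_m\to H_{m+1}$. Hence
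$\Cone(\iota-\sigma)^\vee$ is the total complex of $1-T:E\to E$, where
$T=(\iota^\vee)^{-1}\sigma^\vee$, and $C_K=\ker(1-T)$ lies in the first copy of
$E$. Extending $\nu$ to $H$ by $\nu(u)=u$, we have
\[
T\phi=(-1)^m\,\nu^{-1}\circ\phi\circ\nu^{\otimes p}.
\]
The automorphism $\nu^2$ fixes the vertices, so it rescales each arrow. Hence
$T^2$ is diagonalizable. As $\operatorname{char}\kk\neq2$, it follows that
$E=C_K\oplus\im(1-T)$ as complexes, with $1-T$ invertible on the second summand.
Therefore
\[
\coh^{m+2}(C_R/C_K)\cong\coh^{m+1}(C_K)\subseteq\coh^{m+1}(E).
\]

The last group vanishes for reasons of length. By \eqref{eq:koszul}, the left
$\Lambda$-module $R$ has a graded projective resolution whose term in
homological degree $2$ is generated in length $2$. Each further step raises the
lengths of generators by at most $h-2$, the top length of $\Lambda$. So
$\Tor^\Lambda_{m+1}(R,R)$ lives in lengths at most $2+(m-1)(h-2)<mh$. Filter the
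bimodule $H_m$ by length. Each subquotient $W$ is killed by the arrows on both
sides, so its Hochschild cohomology in degree $m+1$ is
$\Hom_{R\text{-}R}(\Tor^\Lambda_{m+1}(R,R),W)$. This space contains no nonzero
length-preserving map, because $W$ has length at least $mh$.
\end{proof}

\begin{proof}[Proof of Theorem B(1)]
The product $\mu_2$ is equivariant. Let $3\leq n\leq h$, and suppose that
$\mu_j$ is equivariant for $j<n$. By (F1) so is $b\mu_n$. Thus $\mu_n$ is a
cocycle in $C_R/C_K$, taken with $m=n-2$. By Lemma \ref{lem:hochschild}, some
$\mu_n+b\phi$ is equivariant. By (F2) we may replace $\mu_n$ with it, leaving
the lower compositions unchanged. After the step $n=h$ we are done, by
Theorem B(3).
\end{proof}

\section{Non-vanishing of higher compositions}\label{sec:nonvanishing}

Only here do we use the structure of $\Db(Q)$ for Dynkin $Q$
\cite[Section I.5]{Happel}: every indecomposable object is isomorphic to some
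$\tau^{-n}P_i$ with $n\in\mathbb Z$, and $n$ cannot decrease along a nonzero
morphism.

\begin{proof}[Proof of Theorem D]
Reversing an arrow of $Q$ changes $\Gamma$ by an isomorphism
$\alpha\mapsto\alpha^*$, $\alpha^*\mapsto-\alpha$, which preserves vertices,
degree and length. So we may assume that the subgraph is oriented as
$1\to2\to\dots\to r$ and that all other arrows point towards it. Then $P_1$ is
uniserial, with composition factors $S_1,\dots,S_r$ from top to socle, and
$P_r=S_r$. Choose nonzero morphisms
\[
S_r\xrightarrow{x_1}P_1\xrightarrow{x_2}S_1\xrightarrow{x_3}S_2[1]
\to\cdots\xrightarrow{x_{r+1}}S_r[r-1],
\]
and call these objects $X_0,\dots,X_{r+1}$. By Theorem C we may represent $X_p$
by the complex $e_{i_p}\Gamma^{(n_p)}$, with $0=n_0\leq n_1\leq\cdots$. Since
$\tau$ is an equivalence, for $p\leq q$ left multiplication identifies the
weight $n_q-n_p$ part of $e_{i_q}H_me_{i_p}$ with $\Hom(X_p[m],X_q)$. Thus we
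may regard the $x_p$ as elements of $\Lambda$, and for $q-p\geq2$
\[
\mu_{q-p}(x_q,\dots,x_{p+1})\in\Hom(X_p[q-p-2],X_q)=
\begin{cases}
\Hom(S_r,S_{q-1})&p=0,\\
\Ext^1(P_1,S_{q-1})&p=1,\\
\Ext^2(S_{p-1},S_{q-1})&p\geq2.
\end{cases}
\]
This space is zero unless $(p,q)=(0,r+1)$.

Suppose that $\mu_{r+1}(x_{r+1},\dots,x_1)$ vanishes too. Then the $x_p$ form a
twisted complex, and $f$ carries it to a twisted complex over $\Gamma$
\cite[(3m)]{Seidel}. Explicitly, the morphism identities say that the maps
\[
y_{qp}=\pm f_{q-p}(x_q,\dots,x_{p+1}):X_p\to X_q\qquad(p<q)
\]
are the off-diagonal entries of a differential on $\bigoplus_pX_p[-p]$.

The terms with $p\geq2$ form a subcomplex $Y[-2]$. In $\Db(Q)$ the object $Y$ is
an iterated extension of $S_1,\dots,S_r$, so it is a module. Its consecutive
factors form the non-split extensions $\pm x_3,\dots,\pm x_{r+1}$, whence
$Y\cong P_1$. The entries $y_{q1}$ form a chain map $g:X_1\to Y$ whose composite
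with $Y\to X_2$ is $\pm x_2\neq0$. As $P_1$ has only scalar endomorphisms, $g$
is invertible in $\Db(Q)$. Finally, the entries $y_{q0}$ with $q\geq2$ form a
null-homotopy of $g\circ y_{10}$. Hence $x_1=0$, a contradiction.
\end{proof}

\begin{example}
Let $Q$ be $1\to2\to3$, so that $h=4$. The inequality in the proof of
Theorem B(3) is an equality for $n=4$, so the four elements $x_p$ above have
length $2$. Therefore
\[
\mu_4(\omega_1,\omega_3,\omega_1,\omega_3)=c\,u^2e_3\qquad\text{with }c\neq0.
\]
We check that this composition survives even if one drops the requirement that
minimal models preserve weight. Let $(\mu_n')$ be such a model over $R$, and let
$(g_n)$ be an isomorphism from $(\mu_n)$ to $(\mu_n')$ with $g_1=id$.

Put $e=e_1+e_3$. The algebra $eHe$ has the basis $u^me_i$, $u^m\omega_i$ with
$i=1,3$, and the elements $u^m\omega_i$ span an ideal $I$ with $I^2=0$. Lengths
modulo $4$ show that $\mu_3(I,I,I)\subseteq I$. Since $\mu_3'=\mu_3\pm bg_2$, also
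$\mu_3'(I,I,I)\subseteq I$. On consecutive entries of
$(\omega_1,\omega_3,\omega_1,\omega_3)$ the maps $\mu_2$ and $\mu_3$ vanish, as
shown above, and $g_2$ takes values in $e_1H_1e_1+e_3H_1e_3\subseteq I$. The
morphism identity with four inputs now gives
\[
\mu_4'(\omega_1,\omega_3,\omega_1,\omega_3)\equiv c\,u^2e_3\pmod I,
\]
so $\mu_4'\neq0$.
\end{example}

\end{document}
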